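\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newenvironment{Proof}{\noindent\textbf{Proof.}}{$\qquad \blacksquare$\par}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\tal}{\widetilde \alpha}
\newcommand{\X}{\widetilde X}
\newcommand{\x}{\widetilde x}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
\scriptsize{Claude. Autonomous unpublished manuscript}
\end{flushright}
\begin{center}
{\bf \LARGE A short proof of the Isomorphism Theorem\\[4pt]
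for partial dynamical systems}
\end{center}

\begin{abstract}
\noindent Let $X$ be a compact Hausdorff space and let $\al:\Delta\to X$ be a
continuous mapping with clopen domain and open image. The Isomorphism Theorem of
Kwa\'sniewski \cite{kwa} says that if $\al$ is topologically free, then all
covariant faithful representations of $(X,\al)$ have property $(*)$ and generate
the same $C^*$-algebra.
\\
We prove this directly from the covariance relations. A polynomial in $C(X)$, $U$
and $U^*$ is cut into pieces which do not contain $U^*$, a Bessel inequality
controls each piece, and the $C^*$-identity removes the resulting constant. No
coefficient algebra, reversible extension or conditional expectation is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A dynamical system can be realized on a Hilbert space in many inequivalent ways.
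An isomorphism theorem says that, if periodic motion is rare enough, the
$C^*$-algebra generated by a faithful realization depends on the system alone, so
that norms and spectra may be computed in any convenient model. For homeomorphisms
results of this kind go back to O'Donovan \cite{odonovan}. For partial mappings,
which need be neither injective nor surjective, such a theorem is the main result
of Kwa\'sniewski's paper \cite[Theorem 6.11]{kwa}. We give a proof of it in which
\begin{itemize}
\item[1)] every function that occurs lives on the original space,
\item[2)] the dynamics is used once, to produce a single cut-off function,
\item[3)] the only tools are Urysohn's lemma, the $C^*$-identity, and the fact
that representations of a $C^*$-algebra are contractive and faithful ones are
isometric.
\end{itemize}
The mechanism can already be seen for the shift.
\medskip

\textbf{Example.} Let $U$ be the backward shift on $l^2(\N)$, let $q=1-U^*U$ and
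$\A=\C1+\C q$. Then $U\A U^*\subset\A$, whereas the subspaces $U^{*n}\A U^n$
generate the much larger algebra of all convergent sequences. One usually expands
an operator such as
$$
b=U^*+U^*qU+U
$$
in powers of $U$ and $U^*$ with coefficients in this larger algebra. Let us
multiply $b$ on the left instead. Since $qU^*=0$ and $UU^*=1$, we get
$$
qb=qU,\qquad Ub=1+qU+U^2 .
$$
These are polynomials in $U$ alone and their coefficients belong to $\A$. Their
norms do not exceed $\|b\|$, and they determine $b$, because $b=qb+U^*(Ub)$.
\medskip

The earlier proofs known to us share one plan. One first shows that the
\emph{coefficient algebra}, or core, $\B=C^*(\bigcup_n U^{*n}\A U^n)$ is the same
in all faithful representations. One then proves property $(*)$, which says that
taking the constant term, an element of $\B$, is a contraction. Finally one passes
from $\B$ to the whole algebra. In \cite{kwa} the spectrum of $\B$ is identified
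with a space of backward orbits, the representations and the freedom condition are
lifted to this space, and the rest is supplied by Lebedev's theorem on partial
crossed products \cite[Theorem 3.6]{lebedev}, cf.\ \cite{elq}. This method is
developed further in \cite{kl2}, \cite{kwa-ideal}, \cite{kwa-endo}. The theorem
also follows from Katsura's uniqueness theorem for topological graphs
\cite[Theorem 5.12]{katsura}, which is generalized in \cite{cko}. Katsura analyses
the core through a filtration, estimates the constant term by means of
non-returning paths, and uses the conditional expectation of the gauge action.

We omit the first step altogether, and property $(*)$ comes out at the end as a
consequence. The separate devices we use are not new. The partition of unity in
Lemma \ref{reduction} is used by Kwa\'sniewski and Lebedev \cite[Section 3]{kl1}
to compute norms of homogeneous elements. Clearing negative powers by a high power
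of $U$ is familiar from the theory of semicrossed products, cf.\ \cite{peters}.
Cut-off functions are standard in this subject, cf.\ \cite{elq}, and
Lemma \ref{cutoff} is a form of Katsura's choice of a non-returning path. Removing
a constant by passing to powers of $b^*b$ is the argument of Lebedev and
Odzijewicz \cite[Theorems 2.11 and 2.13]{lo}, who trace it to Brenner and who
assume property $(*)$. What seems to be new is to apply the partition of unity on
one side only, to an arbitrary polynomial, and to accept a loss which grows with
the degree. After that, only the coefficients of polynomials in $U$ over $\A$ have
to be estimated.

Section 1 fixes the notation. Section 2 contains the algebraic half of the
argument and Section 3 the dynamical half. They are combined in Subsection 4.1,
which completes the proof. The last two subsections are supplements: we identify
the resulting algebra with the covariance algebra of \cite{kwa}, and we remove the
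assumption that the image of $\al$ is open.

\section{Preliminaries. Covariant representations and polynomials}

Let $X$ be a compact Hausdorff space, $\A=C(X)$, and let $\al:\Delta_1\to X$ be
continuous, where $\Delta_1\subset X$ is clopen. The domain $\Delta_n$ of $\al^n$
is clopen for every $n\in\N=\{0,1,2,\dots\}$. The endomorphism $\delta$ of $\A$
sends $a$ to the function equal to $a\circ\al$ on $\Delta_1$ and to $0$ elsewhere.
As in \cite{kwa}, we assume (except in Subsection \ref{notopen}) that the compact
set $\Delta_{-1}=\al(\Delta_1)$ is open. Thus
$$
q=\chi_{X\setminus\Delta_{-1}}
$$
is a projection in $\A$.

\begin{defn}\label{covrep}
A \emph{covariant representation} of $(\A,\delta)$ is a triple $\rho=(\pi,U,H)$,
where $\pi$ is a unital representation of $\A$ on a Hilbert space $H$ and
$U\in L(H)$ satisfies
\begin{equation}\label{cov}
U\pi(a)U^*=\pi(\delta(a))\quad (a\in\A),\qquad U^*U=\pi(1-q).
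\end{equation}
We call $\rho$ \emph{faithful} if $\pi$ is injective.
\end{defn}

\begin{rem}
By \eqref{cov}, $U$ is a partial isometry with initial projection
$\pi(\chi_{\Delta_{-1}})$ and final projection $\pi(\chi_{\Delta_1})$. So this is
\cite[Definition 3.1]{kwa}, except that $\pi$ is not required to be unital there.
Both projections lie under $\pi(1)$, and nothing is lost by replacing $H$ with
$\pi(1)H$.
\end{rem}

A \emph{word} is a formal product of elements of $\A$ and of two symbols $u$,
$u^*$. A \emph{polynomial of degree at most $N$} is a linear combination of words,
each of which contains at most $N$ letters equal to $u$ or $u^*$. Substituting
$\pi(a)$ for $a$ and $U$ for $u$ in a polynomial $b$, we get an operator
$\rho(b)$. \emph{An equality of two polynomials will mean that they give the same
operator in every covariant representation.} The polynomials form a $^*$-algebra,
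and $\rho$ is a $^*$-homomorphism from it onto a dense subalgebra of
$C^*(\pi(\A),U)$.

Since $u=uu^*u$ and $u^*u$ commutes with $\A$, we have $ua=uau^*u=\delta(a)u$.
Also $u^mu^{*m}=\delta^m(1)$. Hence
\begin{equation}\label{rules}
u^na=\delta^n(a)u^n,\qquad
u^nu^{*m}=\delta^n(1)u^{n-m}\quad(n\geq m),\qquad
qu^*=0 .
\end{equation}

\section{Reduction to analytic polynomials}

Let us call $\sum_{n=0}^M a_nu^n$, where $a_n\in\A$, an \emph{analytic polynomial
of degree at most $M$}. The computation from the Introduction has the following
general form, which needs no freedom condition.

\begin{lem}\label{reduction}
Let $b$ be a polynomial of degree at most $N$. Put $w_k=qu^k$ for $0\leq k<N$, and
$w_N=u^N$. Then
$$
b=\sum_{k=0}^N w_k^*\,(w_kb),
$$
and each $w_kb$ is an analytic polynomial of degree at most $2N$.
\end{lem}
\begin{Proof}
For $k<N$ we have $w_k^*w_k=u^{*k}u^k-u^{*(k+1)}u^{k+1}$. So
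$\sum_{k=0}^N w_k^*w_k=1$, which gives the formula.

For the second assertion we may assume that $b$ is a word. Multiply $w_k$ on the
right by the letters of $b$, one at a time. By \eqref{rules}, for $a,a'\in\A$,
$$
(au^n)a'=a\delta^n(a')u^n,\qquad (au^n)u=au^{n+1},\qquad
(au^n)u^*=a\delta^n(1)u^{n-1}\quad(n\geq1).
$$
Thus the product keeps the form $au^n$ with $n\leq 2N$, unless we meet the letter
$u^*$ when $n=0$. For $k=N$ this never happens, since the exponent starts at $N$
and there are at most $N$ such letters. For $k<N$ the coefficient $a$ always lies
in $\A q$, so if it happens, then the product becomes $aqu^*=0$.
\end{Proof}

\section{Topological freedom and a Bessel inequality}

We now estimate the coefficients of an analytic polynomial by its norm in a
faithful representation. For $n\geq1$ let $F_n=\{x\in\Delta_n:\al^n(x)=x\}$.

\begin{defn}[{\cite[Definition 5.12]{kwa}}]\label{free}
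The mapping $\al$ is \emph{topologically free} if, for every $n\geq 1$, each
nonempty open subset of $X$ which is contained in $F_n$ has a point $x$ such that
$|\al^{-k}(x)|>1$ for some $k\in\{1,\dots,n\}$.
\end{defn}

\begin{lem}\label{cutoff}
Let $\al$ be topologically free, let $W\subset X$ be open and nonempty, and let
$M\in\N$. There are $k\in\N$, $y\in\Delta_k$ and $f\in\A$, $0\leq f\leq 1$, such
that
$$
\al^k(y)\in W,\qquad f(y)=1,\qquad f\delta^d(f)=0\quad(d=1,\dots,M).
$$
\end{lem}
\begin{Proof}
Put $r=M!$. We first find $k$ and $y\in\Delta_k\setminus F_r$ with
$\al^k(y)\in W$. If $W\not\subset F_r$, this is possible with $k=0$. Otherwise
some $x\in W$ has two preimages under some $\al^k$, $k\leq r$. A preimage which
lies in $F_r$ equals $\al^{r-k}(x)$, so one of the two lies outside $F_r$.

Let $1\leq d\leq M$. As $F_d\subset F_r$, we have $y\notin F_d$. Hence $y$ has an
open neighborhood $V_d$ disjoint from $\al^{-d}(V_d)$. Indeed, if
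$y\notin\Delta_d$, take $V_d=X\setminus\Delta_d$. If $y\in\Delta_d$, take
$V_d=O\cap\al^{-d}(O')$, where $O\ni y$ and $O'\ni\al^d(y)$ are disjoint open
sets. By Urysohn's lemma there is a continuous $f:X\to[0,1]$ with $f(y)=1$ which
vanishes outside $V_1\cap\dots\cap V_M$.
\end{Proof}

\begin{prop}[Bessel inequality]\label{bessel}
Let $\al$ be topologically free and let $\rho$ be a covariant faithful
representation. For $a_0,\dots,a_M\in\A$ put
$$
c=\sum_{n=0}^Ma_nu^n,\qquad g=\sum_{n=0}^M|a_n|^2\delta^n(1)\in\A .
$$
Then $\|g\|\leq\|\rho(c)\|^2$. Consequently, for every covariant representation
$\rho'$,
\begin{equation}\label{analytic}
\|\rho'(c)\|\leq (M+1)\,\|\rho(c)\| .
\end{equation}
\end{prop}
\begin{Proof}
Suppose that the open set $W=\{x\in X: g(x)>\|\rho(c)\|^2\}$ is nonempty, and take
$k$, $y$, $f$ from Lemma \ref{cutoff}. By \eqref{rules},
$$
(fu^kc)(fu^kc)^*=\sum_{n,m=0}^M
\delta^k(a_n)\,\big(fu^{k+n}u^{*(k+m)}f\big)\,\delta^k(\overline{a}_m).
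$$
For $n>m$ the middle factor is $\delta^{k+n}(1)f\delta^{n-m}(f)u^{n-m}=0$. Taking
adjoints, we see that it vanishes for $n<m$ too. For $n=m$ it is
$f^2\delta^{k+n}(1)$. Therefore
$$
(fu^kc)(fu^kc)^*=f^2\delta^k(g).
$$
The right hand side belongs to $\A$, on which $\rho$ is isometric. So
$$
g(\al^k(y))=\big(f^2\delta^k(g)\big)(y)\leq\|\rho(fu^kc)\|^2\leq\|\rho(c)\|^2 ,
$$
which contradicts $\al^k(y)\in W$. This proves the first assertion.

Since $(a_nu^n)(a_nu^n)^*=|a_n|^2\delta^n(1)\leq g$, each of the $M+1$ summands of
$c$ satisfies $\|\rho'(a_nu^n)\|^2\leq\|g\|\leq\|\rho(c)\|^2$. This gives
\eqref{analytic}.
\end{Proof}

\section{Comparison of representations and the Isomorphism Theorem}

It remains to put Lemma \ref{reduction} and Proposition \ref{bessel} together. We
get slightly more than the Isomorphism Theorem, since only one of the two
representations has to be faithful.

\subsection{The Isomorphism Theorem}

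\begin{thm}\label{comparison}
Let $\al$ be topologically free, and let $\rho$, $\rho'$ be covariant
representations with $\rho$ faithful. Then $\|\rho'(b)\|\leq\|\rho(b)\|$ for every
polynomial $b$.
\end{thm}
\begin{Proof}
Let $b$ have degree at most $N$. The $w_k$ are contractions in every covariant
representation, so Lemma \ref{reduction} and \eqref{analytic} give
\begin{equation}\label{crude}
\begin{split}
\|\rho'(b)\|\leq\sum_{k=0}^N\|\rho'(w_kb)\|
&\leq(2N+1)\sum_{k=0}^N\|\rho(w_kb)\|\\
&\leq(2N+1)^2\,\|\rho(b)\| .
\end{split}
\end{equation}
Apply this to $(b^*b)^m$, which has degree at most $2mN$. By the $C^*$-identity,
$$
\|\rho'(b)\|^{2m}\leq(4mN+1)^2\,\|\rho(b)\|^{2m}.
$$
Take the root of order $2m$ and let $m\to\infty$.
\end{Proof}

\begin{defn}[{\cite[Definition 6.8]{kwa}}]
Write $U^{-n}=U^{*n}$ for $n>0$. The algebra $C^*(\pi(\A),U)$ has \emph{property}
$(*)$ if
$$
\Big\|\sum_{k=0}^MU^{*k}\pi(a_k^{(0)})U^k\Big\|\leq
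\Big\|\sum_{n=-N}^N\Big(\sum_{k=0}^MU^{*k}\pi(a_k^{(n)})U^k\Big)U^n\Big\|
\eqno(*)
$$
for all $M,N\in\N$ and all $a_k^{(n)}\in\A$.
\end{defn}

\begin{thm}[Isomorphism Theorem]\label{iso}
Let $\al$ be topologically free. If $(\pi_1,U_1,H_1)$ and $(\pi_2,U_2,H_2)$ are
covariant faithful representations, then there is an isomorphism
$C^*(\pi_1(\A),U_1)\to C^*(\pi_2(\A),U_2)$ which sends $U_1$ to $U_2$ and
$\pi_1(a)$ to $\pi_2(a)$ for all $a\in\A$. Moreover, $C^*(\pi(\A),U)$ has property
$(*)$ for every covariant faithful representation $(\pi,U,H)$.
\end{thm}
\begin{Proof}
Let $\rho_i=(\pi_i,U_i,H_i)$. Theorem \ref{comparison}, applied in both
directions, shows that $\rho_1(b)\mapsto\rho_2(b)$ is a well defined isometric
$^*$-isomorphism between dense subalgebras. It extends by continuity.

For $z\in\C$ with $|z|=1$ the triple $(\pi,zU,H)$ is a covariant representation.
Replacing $U$ by $zU$ on the right hand side of $(*)$ multiplies the $n$-th
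summand by $z^n$, and by Theorem \ref{comparison} it does not increase the norm of
the sum. The average of these sums over $z$ is the summand with $n=0$, and $(*)$
follows.
\end{Proof}

\begin{exm}
The example from the Introduction corresponds to $X=\Delta_1=\{x_0,x_1\}$ and
$\al(x_0)=\al(x_1)=x_0$. The only periodic point has two preimages, so $\al$ is
topologically free. A covariant faithful representation amounts to a non-unitary
operator $U$ with $UU^*=1$. Here Theorem \ref{iso} is Coburn's theorem
\cite{coburn} that all non-unitary isometries generate the same $C^*$-algebra.
\end{exm}

\subsection{The covariance algebra}

In \cite[Definition 4.1]{kwa} the covariance algebra $C^*(\A,\delta)$ is defined
as a certain partial crossed product $C(\X)\rtimes\Z$. Let us check that it is one
of the algebras to which Theorem \ref{iso} applies.

Add an isolated point $0$ to $X$. The space $\X\subset(X\cup\{0\})^{\N}$ consists
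of the sequences $\x=(x_0,x_1,\dots)$ such that $x_0\in X$ and, for each $n$,
$$
\big(x_{n+1}\in\Delta_1\ \text{ and }\ \al(x_{n+1})=x_n\big)
\quad\text{or}\quad
\big(x_{n+1}=0\ \text{ and }\ x_n\notin\Delta_{-1}\big).
$$
These conditions are closed, so $\X$ is compact. The formula
$\tal(\x)=(\al(x_0),x_0,x_1,\dots)$ defines a homeomorphism from the clopen set
$\{x_0\in\Delta_1\}$ onto the clopen set $\{x_0\in\Delta_{-1}\}=\{x_1\neq0\}$. Its
inverse deletes the first term. About the partial crossed product associated with
$\tal$ we need only the following part of its construction
\cite[Section 3]{exel}. It contains a copy of $C(\X)$, and it is generated by this
copy and a partial isometry $v$ such that $vhv^*=h\circ\tal$ and
$v^*hv=h\circ\tal^{-1}$ for $h\in C(\X)$, both functions being extended by zero.

\begin{corl}
If $\al$ is topologically free, then $C^*(\pi(\A),U)\cong C^*(\A,\delta)$ for
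every covariant faithful representation $(\pi,U,H)$.
\end{corl}
\begin{Proof}
Put $\iota(a)(\x)=a(x_0)$ for $a\in\A$. Choosing preimages for as long as
possible, we see that each point of $X$ is the first term of a sequence in $\X$.
So $\iota$ is injective, and the pair $(\iota,v)$ satisfies \eqref{cov}. The
element $v^{*n}\iota(a)v^n$ is the function $\x\mapsto a(x_n)$, where $a(0)=0$.
These functions separate the points of $\X$. By the Stone--Weierstrass theorem
$\iota(\A)$ and $v$ generate $C^*(\A,\delta)$. Represent this algebra faithfully
and apply Theorem \ref{iso}.
\end{Proof}

\subsection{Mappings whose image is not open}\label{notopen}

The same argument gives the later, relative version of the theorem for $C(X)$,
see \cite{kwa-endo} and \cite[Section 9]{cko}. We no longer assume that
$\Delta_{-1}$ is open. We replace the second relation in \eqref{cov} by the
requirement that $U^*U$ commutes with $\pi(\A)$, and we call such triples simply
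\emph{representations}. The operator $U$ is still a partial isometry, because
$UU^*=\pi(\delta(1))$.

Equality of polynomials now refers to all representations, and $q$ stands for the
polynomial $1-u^*u$. It is a projection commuting with $\A$, and \eqref{rules}
holds as before. For each $\rho$ the mapping $a\mapsto\rho(qa)$ is a
$^*$-homomorphism of $\A$. Hence there is a closed set $Y_\rho\subset X$ with
$$
\|\rho(qa)\|=\sup_{x\in Y_\rho}|a(x)|,\qquad a\in\A,
$$
where the supremum over the empty set is $0$. We say that $\al$ is
\emph{topologically free outside} $Y$ if the condition of Definition \ref{free}
holds for those open sets in which no point has an orbit meeting $Y$.

\begin{thm}
Let $\rho$ be a faithful representation and let $\al$ be topologically free
outside $Y_\rho$. If $\rho'$ is a representation with $Y_{\rho'}\subset Y_\rho$,
then $\|\rho'(b)\|\leq\|\rho(b)\|$ for every polynomial $b$. If moreover $\rho'$
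is faithful and $Y_{\rho'}=Y_\rho$, then $\rho(b)\mapsto\rho'(b)$ extends to an
isomorphism of the generated $C^*$-algebras.
\end{thm}
\begin{Proof}
Let $c$ and $g$ be as in Proposition \ref{bessel}. Since $uq=0$, relations
\eqref{rules} give $qu^nu^{*m}q=0$ for $n\neq m$. Thus $(qc)(qc)^*=qg$, and
\begin{equation}\label{defect}
\|\rho'(qc)\|^2=\sup_{Y_{\rho'}}g\leq\sup_{Y_\rho}g=\|\rho(qc)\|^2 .
\end{equation}
Replacing $c$ by $u^kc$ replaces $g$ by $\delta^k(g)$. So the last equality yields
$g(\al^k(y))\leq\|\rho(c)\|^2$ for all $k\in\N$ and $y\in Y_\rho\cap\Delta_k$.
Hence $W=\{g>\|\rho(c)\|^2\}$ contains no periodic point whose orbit meets
$Y_\rho$. The proof of Lemma \ref{cutoff} therefore applies to $W$ if $W$ is
nonempty, and Proposition \ref{bessel} remains valid for $\rho$ and $\rho'$.

The proof of Lemma \ref{reduction} now shows that $w_Nb$ is analytic of degree at
most $2N$, and that $w_kb=qc_k$ with $c_k$ analytic for $k<N$. Using
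\eqref{analytic} for $k=N$ and \eqref{defect} for $k<N$ we obtain \eqref{crude},
and we finish as in Theorems \ref{comparison} and \ref{iso}.
\end{Proof}

\section*{Summary}
\addcontentsline{toc}{section}{Summary}

The Isomorphism Theorem rests on two identities. The first,
$b=\sum_k w_k^*(w_kb)$, reduces an arbitrary polynomial to analytic ones. The
second, $(fu^kc)(fu^kc)^*=f^2\delta^k(g)$, bounds the coefficients of an analytic
polynomial by its norm in any faithful representation. Together they compare two
representations up to a factor quadratic in the degree, and the $C^*$-identity
removes this factor. Property $(*)$ and the uniqueness of the coefficient algebra,
which were the main steps of the earlier proofs, then follow from the theorem.

\end{document}
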